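\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IAut}{IAut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AAG}{\Aut A_\Gamma}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\V}{\mathcal{V}}

\title{Mapping class groups over graphs: a short proof of finite generation}
\author{Claude}
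\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day associated a group $\Mod(\Gamma,w,Q)$ to each symplectic structure on a right-angled Artin group and proved that it is finitely generated. We give a short proof of his theorem that assumes no peak reduction theorem. One counting argument lowers peaks for long-range and short-range automorphisms together, and a homomorphism to the Heisenberg group controls the orbit of the surface relator.
\end{abstract}

\section{Introduction}
\subsection{Background}
A finite graph $\Gamma$ with vertex set $X$ determines the right-angled Artin group $A_\Gamma$, generated by $X$ subject to the relations that adjacent vertices commute. We write $H$ for its abelianization, $H_Y$ for the span in $H$ of a subset $Y\subset X$, and $\IAut A_\Gamma$ for the kernel of $\AAG\to\GL(H)$.

Day~\cite{symp} introduced a family of subgroups of $\AAG$. For edgeless graphs they are the mapping class groups of surfaces with one boundary component, and for complete graphs they are the groups $\Sp(2n,\Z)$. His main theorem is that all of them are finitely generated. The purpose of this paper is to simplify the proof.

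\subsection{Symplectic structures}
\begin{definition}[Day]
Suppose $X$ is divided into pairs $\{a_1,b_1\},\dots,\{a_n,b_n\}$, where $a_i$ is adjacent to $b_i$ exactly when $i>k$. The corresponding \emph{symplectic structure} consists of
\[w=[a_1,b_1]\cdots[a_k,b_k]\in A_\Gamma\qquad\text{and}\qquad Q=\sum_{i>k}a_i\wedge b_i\in\Lambda^2H.\]
The group $\Mod(\Gamma,w,Q)$ consists of the automorphisms of $A_\Gamma$ that fix both $w$ and $Q$.
\end{definition}
Day also lets $a_i$ and $b_i$ be inverses of vertices. This only conjugates the group by a product of inversions, so we lose nothing by excluding it.

\subsection{Statement of Results}
\begin{maintheorem}[Day]\label{mt:fg}
The group $\Mod(\Gamma,w,Q)$ is finitely generated for every $\Gamma$ and every symplectic structure $(w,Q)$ on $A_\Gamma$.
\end{maintheorem}
The second theorem of~\cite{symp} comes out of the same argument.
\begin{maintheorem}[Day; see also Wade~\cite{wade}]\label{mt:ia}
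For every $\Gamma$, the kernel $\IAut A_\Gamma$ has a finite generating set.
\end{maintheorem}

Let $U$ be the set of vertices that do not occur in $w$, and let $R$ be generated by the transvections and inversions that move a vertex of $U$. We show that the stabilizer of the conjugacy class $[w]$ has a subgroup of finite index of the form $MR$, where $M$ is finitely generated and fixes $H_U$ pointwise. This leaves only the stabilizer of $Q$ in $R$, which we treat directly. The results we quote are the four classical ones listed in Section~\ref{se:background}.

\subsection{Earlier work}
The proof in~\cite{symp} starts from the main theorem of Day~\cite{peak}. That theorem separates an automorphism into a long-range and a short-range factor and reduces peaks in the first. The hardest part of~\cite{symp}, its Section~4.3, then controls the short-range factor. Day's later peak reduction theorem~\cite{full} and Fioravanti's shortening argument~\cite{fio} each show that the stabilizer of any conjugacy class is finitely generated. Both have long proofs, and neither treats the form $Q$.

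We use none of these results and never separate the two factors. The main new steps are Case~4 of Lemma~\ref{le:peak} and Lemma~\ref{le:heis}. Several other ideas are borrowed. The groups $\Omega_a$ and the decomposition of words in Lemma~\ref{le:length} come from~\cite{full}, and Proposition~\ref{pr:peak} is a variant of the peak reduction theorem there. The pattern of its proof goes back to Higgins--Lyndon~\cite{hl}, and its application to stabilizers to McCool~\cite{mc2}. Proposition~\ref{pr:kernel} is a version of a result in Section~3 of~\cite{symp}, which follows Magnus~\cite{magnus}. The preorder in Section~\ref{ss:matrices}, the decomposition $MR$, and the plan of establishing it one vertex of $U$ at a time are also taken from~\cite{symp}.

\section{Background}\label{se:background}
\subsection{Notation and classical results}
For $Y\subset X$ put $Y^\pm=Y\cup Y^{-1}$. Elements of $X^\pm$ are \emph{letters}, and notions defined for vertices apply to letters through their vertices. We write $x\geq y$, and say that $x$ \emph{dominates} $y$, if $\lk(y)\subset\st(x)$. This is a preorder, and $\sim$ denotes the associated equivalence relation.

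Call a vertex \emph{twisting} if it dominates one of its neighbors (these are the twist-dominant vertices of~\cite{bcv}). Then
\begin{equation}\label{eq:twist}
\text{if $b$ is twisting and $a\geq b$, we have $a\in\st(b)$.}
\end{equation}
Indeed, if $b\geq x\in\lk(b)$, then $a\in\st(x)\subset\st(b)$. It follows that each $\sim$-class spans a complete or an edgeless graph.

We use the following results.
\begin{enumerate}
\item (Servatius~\cite{se}.) A cyclic word is \emph{reduced} if it has no subword $szs^{-1}$ in which $s$ is a letter adjacent to all letters of $z$. Reduced cyclic words are the shortest representatives of conjugacy classes, and two that represent the same class differ by commutations. The centralizer of any element of $A_\Gamma$ is finitely generated.
\item (Laurence~\cite{la}.) The group $\AAG$ is generated by graph symmetries, inversions of vertices, transvections $y\mapsto yx$ with $x\geq y$ and $x\ne y$, and partial conjugations, which conjugate one component of $\Gamma-\st(x)$ by $x$.
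\item (Magnus~\cite{magnus}.) The kernel of $\Aut F_n\to\GL(n,\Z)$ is generated by the maps $x\mapsto y^{-1}xy$ and $x\mapsto x[y,z]$, for distinct basis elements $x,y,z$.
\item The groups $\GL(n,\Z)$ and $\Sp(2n,\Z)$ are finitely generated (for the latter see~\cite{hr}).
\end{enumerate}

For a conjugacy class $v$, let $\ell_x(v)$ be the number of letters $x^{\pm1}$ in a reduced representative. Put $|v|=\sum_x\ell_x(v)$ and $\supp v=\{x:\ell_x(v)>0\}$. Let $\Pi$ be the finite group generated by graph symmetries and inversions, and let $\Inn$ be the group of inner automorphisms.

An automorphism $\beta$ of $A_\Gamma$ or of $H$ is \emph{triangular} if the coefficient of $y$ in the homology class of $\beta(x)$ vanishes unless $y\geq x$. Triangular automorphisms form a group. On this group, the diagonal block $\beta\mapsto\beta_E\in\GL(H_E)$ is a homomorphism for each $\sim$-class $E$.

\subsection{Moves and labels}
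For a vertex $a$, let $C_a=\{x:\st(x)=\st(a)\}$. The group $\gen{C_a}$ is free abelian. If $|C_a|>1$, then $a$ is twisting and $C_a$ is its $\sim$-class, by~\eqref{eq:twist}. Let $\Omega_a$ be the group of automorphisms $f$ such that $f\gen{C_a}=\gen{C_a}$ and $f(x)\in\gen{C_a}\,x\,\gen{C_a}$ for all $x\in X$. Each letter $s\notin\st(a)^\pm$ then has a \emph{label} $f_s\in\gen{C_a}$, determined by
\[f(s)=(f_{s^{-1}})^{-1}\,s\,f_s.\]
Composing $f$ with conjugation by an element of $\gen{C_a}$ multiplies all labels by that element.

\begin{lemma}\label{le:labels}
Let $f\in\Omega_a$, and let $x,y$ be adjacent vertices with $x\notin\st(a)$. If $y\notin\st(a)$, the four letters $x^{\pm1},y^{\pm1}$ have the same label. If $y\in\st(a)$, then $f(y)=y$.
\end{lemma}
\begin{proof}
Write $f(x)=pxq$ with $p,q\in\gen{C_a}$. In the first case write $f(y)=p'yq'$. The equation $pxqp'yq'=p'yq'pxq$ holds in the free product $\gen{C_a}*\gen{x,y}$. It forces $qp'=q'p=1$, and then $p=p'$ and $q=q'$. In the second case $f(y)=yc$ with $c\in\gen{C_a}$. Both $y$ and $yc$ commute with $pxq$, so $c$ does too. In $\gen{C_a}*\gen{x}$ this forces $c=1$.
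\end{proof}

In particular, $f(x)$ is conjugate to $x$ unless $a\geq x$, so $f$ is triangular.

Call a set $Z$ of letters outside $\st(a)^\pm$ \emph{$a$-closed} if it contains every letter outside $\st(a)^\pm$ that is adjacent to one of its members. For such $Z$ and any $c\in\gen{C_a}$, some product of transvections and partial conjugations fixes $\st(a)$ and has label $c$ on $Z$ and label $1$ elsewhere. When $a$ is a letter and $c=a$, we denote this automorphism by $(A,a)$, where $A=Z\cup\{a\}$. Up to an inner automorphism it equals $(A^c,a^{-1})$, the complement being taken in $X^\pm-\lk(a)^\pm$.

\begin{definition}
If $a$ is twisting, a \emph{move at $a$} is any element of $\Omega_a$. If not, a move at $a$ is an automorphism $(A,a^{\pm1})$, and we call it a \emph{Whitehead move}. For a Whitehead move $f=(A,a)$ we also label $a^{\pm1}$, by setting $f_a=a$ and $f_{a^{-1}}=1$. Thus $A$ is the set of letters with nontrivial label.
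\end{definition}

If the letter $a$ is not twisting, Lemma~\ref{le:labels} shows that any element of $\Omega_a$ fixing $a$ and having labels in $\{1,a\}$ is a Whitehead move. The set of moves is closed under inverses and under conjugation by $\Pi$. It contains the transvections, the partial conjugations, and conjugation by each letter.

\section{Peak reduction}
In this section $v$ is any conjugacy class, identified with a reduced cyclic word. We often write $\gen{C_a}$ additively, and $\|\cdot\|$ is the sum of the absolute values of the coordinates.

\subsection{The effect of a move on length}
Let $f$ be a move at $a$. For a word $z$ in $\st(a)^\pm$, write $f(z)=e(z)z'$, where $e(z)\in\gen{C_a}$ and $z'$ is $z$ with the letters of $C_a^\pm$ deleted. An \emph{$f$-gap} of $v$ is a segment $szt$ that runs from one labeled letter $s$ to the next labeled letter $t$. Its \emph{ends} are $s$ and $t^{-1}$, and its \emph{cost} is
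\[\|f_s+e(z)-f_{t^{-1}}\|.\]

\begin{lemma}\label{le:length}
We have $\ell_x(fv)=\ell_x(v)$ for $x\notin C_a$. If $v$ has a labeled letter, then $\sum_{x\in C_a}\ell_x(fv)$ is the total cost of the $f$-gaps.
\end{lemma}
\begin{proof}
If $v$ is a word in $\st(a)^\pm$, then $e(v)v'$ is reduced and the first claim follows. The second then concerns only Whitehead moves, and both sides equal $\ell_a(v)$.

Otherwise write $v=s_1z_1\cdots s_rz_r$, where the $s_i$ are the letters outside $\st(a)^\pm$. Then $fv$ is represented by
\[s_1d_1z_1'\cdots s_rd_rz_r',\qquad d_i=f_{s_i}+e(z_i)-f_{s_{i+1}^{-1}},\]
with each $d_i$ written as a shortest word. We claim that this cyclic word is reduced. Suppose it contains letters $s$ and $s^{-1}$ separated only by neighbors of $s$.

If $s\in C_a^\pm$, both lie in one $d_i$, which is impossible. If $s$ is another letter of $\st(a)^\pm$, the same pair cancels in $v$, because the two words differ only in letters of $C_a^\pm$. So $s=s_i$ and $s^{-1}=s_j$. Consider an index $h$ with $i\le h<j$, read cyclically. Then $d_h=0$, as no vertex of $C_a$ is adjacent to $s$. Also $f_{s_h}=f_{s_{h+1}^{-1}}$: this is trivial if $j=i+1$, and otherwise follows from Lemma~\ref{le:labels}. Hence $e(z_h)=0$. By the same lemma $f$ fixes each letter of $z_h'$, so $e(z_h)$ is the image under $f$ of the $C_a$-part of $z_h$. That part is therefore trivial, and $z_h=z_h'$ because $v$ is reduced. Again the pair cancels in $v$, a contradiction.

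This proves the lemma, except that a Whitehead move $(A,a)$ has more gaps. If $z_i$ contains $a$ exactly $m>0$ times, the gaps within $s_iz_is_{i+1}$ have total cost $f_{s_i}+(m-1)+(1-f_{s_{i+1}^{-1}})=\|d_i\|$, where the labels are read as $0$ or $1$. The case of $a^{-1}$ is symmetric.
\end{proof}

Put $\delta(f)=|fv|-|v|$. For a Whitehead move the lemma gives
\begin{equation}\label{eq:cut}
\delta(A,a)=\partial A-\ell_a(v),
\end{equation}
where $\partial A$ counts the gaps with exactly one end in $A$. These gaps depend only on $\lk(a)$.

\subsection{Lowering a peak}
Let $\mathcal G$ be the graph whose vertices are the cosets $(\Pi\Inn)\alpha$ in $\AAG$, with an edge joining $\alpha$ to $f\alpha$ for every move $f$. It is connected by Laurence's theorem. The \emph{height} of the vertex $\alpha$ is $|\alpha v|$.

\begin{lemma}\label{le:peak}
Let $f$ and $g$ be moves such that $\delta(f)$ and $\delta(g)$ are nonpositive and not both zero. Then some path in $\mathcal G$ from $f$ to $g$ has all its interior vertices of height less than $|v|$.
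\end{lemma}
\begin{proof}
Let $f$ be a move at $a$ and $g$ a move at $b$. We use two devices.

\emph{Squares.} Suppose $C_a\neq C_b$ and $gfg^{-1}$ is a move at $a$. Then $f,gf,g$ is a path. By Lemma~\ref{le:length}, $\ell_x(gfv)$ equals $\ell_x(gv)$ for $x\in C_b$ and $\ell_x(fv)$ for all other $x$. So $\delta(gf)=\delta(f)+\delta(g)<0$, and we are done.

\emph{Exchanges.} Suppose $f'$ and $g'$ are moves, adjacent in $\mathcal G$ to $f$ and $g$ respectively, and
\begin{equation}\label{eq:exchange}
\delta(f')+\delta(g')\leq\delta(f)+\delta(g).
\end{equation}
Then $\delta(f')<0$ or $\delta(g')<0$. Accordingly, it suffices to prove the lemma for the pair $f',g$ or for the pair $f,g'$.

\medskip\noindent\textbf{Case 1: $C_a=C_b$.}
If $a$ is twisting, $f$ and $g$ are adjacent. Otherwise we may take $f=(A,a)$ and $g=(B,a)$. Each of $(A\cap B,a)$ and $(A\cup B,a)$ is adjacent to both $f$ and $g$. Counting gap by gap gives $\partial(A\cap B)+\partial(A\cup B)\le\partial A+\partial B$, so one of the two has height less than $|v|$.

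\medskip\noindent\textbf{Case 2: $C_a\neq C_b$ and $a$ is adjacent to $b$.}
We may assume $b\not\geq a$, so $g$ fixes $C_a$ by Lemma~\ref{le:labels}. The group $\gen{C_a\cup C_b}$ is abelian. If also $a\not\geq b$, then $f$ fixes $C_b$ and so commutes with $g$. If $a\geq b$, then $a$ is twisting. For each vertex $x$, the element $g^{-1}(x)$ lies in $\gen{C_b}x\gen{C_b}$, so $f$ only multiplies it on the left and right by elements of $\gen{C_a}$. Hence $gfg^{-1}\in\Omega_a$. Either way we have a square.

\medskip
From now on $a\notin\st(b)$. Say that $f$ \emph{splits} $b$ if $f_b\neq f_{b^{-1}}$. This implies $a\geq b$ by Lemma~\ref{le:labels}, and then $g$ is a Whitehead move by~\eqref{eq:twist}.

\medskip\noindent\textbf{Case 3: $f$ splits $b$ and $g$ splits $a$.}
Here $\lk(a)=\lk(b)$, $f=(A,a)$ and $g=(B,b)$. Let $b'$ be the one of $b^{\pm1}$ that lies in $A$, and let $a'$ be the one of $a^{\pm1}$ that lies in $B$. Put $f'=(A,b')$ and $g'=(B,a')$. Evaluation on letters gives McCool's relation~\cite{mc1}
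\[(B,b)(B,a')^{-1}=\pi\circ\bigl((B-\{a'\})\cup\{a'^{-1}\},\,b\bigr),\]
where $\pi\in\Pi$ sends $a'\mapsto b$ and $b\mapsto a'^{-1}$. So $g'$ is adjacent to $g$, and likewise $f'$ to $f$. By~\eqref{eq:cut}, equality holds in~\eqref{eq:exchange}. This exchange takes us to Case~1.

\medskip\noindent\textbf{Case 4: $g$ does not split $a$.}
By symmetry this is the last case. Put $N=\lk(a)\cap\lk(b)$. Both moves fix $N$ pointwise, by Lemma~\ref{le:labels}. By the same lemma the $g$-labels are constant on $(\st(a)-N)^\pm$. Compose $g$ with an inner automorphism to make them zero. If $g$ is a Whitehead move, choose the sign of the letter $b$ so that now $g=(B,b)$. Then compose $f$ with an inner automorphism to make $f_b=0$. The results are still moves, and they have the following property.
\begin{itemize}
\item[$(*)$] The $g$-labels vanish on $(\st(a)-N)^\pm$. The $f$-labels vanish on $(\st(b)-N)^\pm$, except at $b^{-1}$ if $f$ splits $b$. In that event $g=(B,b)$ and $g_{b^{-1}}=0$.
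\end{itemize}
We induct on $\sum_s\|f_s\|+\sum_s\|g_s\|$ among pairs satisfying $(*)$.

Suppose first that no letter has both a nonzero $f$-label and a nonzero $g$-label. If $f$ does not split $b$, then $f$ fixes $\st(b)$ and $g$ fixes $\st(a)$. Since they never multiply a letter on the same side, they commute. If $f$ splits $b$, put $c=f_{b^{-1}}$ and let $h$ send $b\mapsto c^{-1}b$, fixing the other vertices. Then $f=hf_0$, where $f_0$ commutes with $g$ as before. The automorphism $ghg^{-1}$ fixes $\st(a)$, has label $c$ on $(B-\{b\})\cup\{b^{-1}\}$, and has label zero elsewhere. So $gfg^{-1}$ is obtained from $f$ by changing the labels on $B-\{b\}$ from zero to $c$, and it is a move at $a$. Either way we have a square.

Otherwise there are letters $c\in C_a^\pm$ and $d\in C_b^\pm$ such that the set
\[Z=\{s:\text{the $c$-coordinate of $f_s$ and the $d$-coordinate of $g_s$ are positive}\}\]
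is nonempty. By $(*)$, the set $Z$ avoids $\st(a)^\pm\cup\st(b)^\pm$. It is $a$-closed. Indeed, if $r\notin\st(a)^\pm$ is adjacent to $s\in Z$, then $r\ne b^{\pm1}$ and $f_r=f_s\neq0$. Hence $r\notin\st(b)^\pm$ by $(*)$, and so $g_r=g_s$. In the same way $Z$ is $b$-closed.

Subtract $c$ from the $f$-labels on $Z$, and $d$ from the $g$-labels on $Z$. This produces moves $f'$ and $g'$ adjacent to $f$ and $g$. Both pairs $f',g$ and $f,g'$ satisfy $(*)$ and come earlier in the induction. It remains to prove~\eqref{eq:exchange}.

The cost of a gap changes only if exactly one of its ends is in $Z$, and then it changes by $\pm1$. Each end in $Z$ belongs to one $f$-gap and one $g$-gap. So it suffices to show that the combined cost of these two gaps does not rise. Reading $v$ backwards if necessary, we may assume that both begin at an occurrence of $s\in Z$. Let $t$ be the next letter of $v$ outside $N^\pm$.

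If $t^{-1}\in Z$, both gaps stop at $t$ and neither cost changes. If $t^{-1}\notin Z$, then $t^{-1}$ has an $f$-label with nonpositive $c$-coordinate or a $g$-label with nonpositive $d$-coordinate. This holds by $(*)$ inside the two stars, and by the definition of $Z$ outside them. Suppose it is an $f$-label, the other case being the same. Then the $f$-gap is $szt$ with $z$ a word in $N^\pm$, so $e(z)=0$. Its cost $\|f_s-f_{t^{-1}}\|$ falls by $1$, while the cost of the $g$-gap rises by at most $1$. This proves~\eqref{eq:exchange}.
\end{proof}

\begin{proposition}\label{pr:peak}
If $\alpha\in\AAG$ fixes $v$, then $\alpha=\pi f_r\cdots f_1$, where $\pi\in\Pi$ and the $f_i$ are moves with $|f_i\cdots f_1v|\leq|v|$ for all $i$.
\end{proposition}
\begin{proof}
Choose a path in $\mathcal G$ from $1$ to $\alpha$ that minimizes first the greatest height and then the number of vertices of that height. Suppose this height exceeds $|v|$, and let $\beta$ be the first vertex to reach it. Lemma~\ref{le:peak}, applied to $\beta v$, lets us bypass $\beta$ through lower vertices, contrary to our choice. So the path stays at height at most $|v|$. Since $\Pi$ normalizes the set of moves, this gives the factorization up to an inner automorphism. An inner automorphism is itself a product of moves that fix every conjugacy class.
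\end{proof}

\section{The kernel of a restricted homology representation}\label{se:kernel}
For $u\in X$ let $D_u=\{y\neq u:y\geq u\}$. For $p,q\in\gen{D_u}$, let $t_u(p,q)$ send $u\mapsto p^{-1}uq$ and fix the other vertices. Then $t_u$ is a homomorphism $\gen{D_u}\times\gen{D_u}\to\AAG$. Denote its image by $T_u$, and put $K_u=T_u\cap\IAut A_\Gamma$.

The group $K_u$ consists of the $t_u(p,q)$ for which $p^{-1}q$ lies in the commutator subgroup of $\gen{D_u}$. That subgroup is normally generated by the commutators of vertices. So $K_u$ is generated by the finitely many elements
\begin{equation}\label{eq:Kgens}
t_u(y,y)\quad\text{and}\quad t_u(y,z^{-1}yz)\qquad(y,z\in D_u,\ y\ne z),
\end{equation}
and one ordering of each pair $\{y,z\}$ is enough.

If $\alpha$ fixes $u$ and maps each of $\gen{X-u}$ and $\gen{D_u}$ onto itself, then
\begin{equation}\label{eq:normalize}
\alpha\, t_u(p,q)\,\alpha^{-1}=t_u(\alpha p,\alpha q).
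\end{equation}
By transitivity of domination, this applies to $\alpha=t_{u'}(p',q')$ whenever $u'\neq u$ and $p',q'$ do not involve $u$. Every inversion also normalizes $T_u$.

Fix $U\subset X$. Let $R=R(U)$ be generated by the groups $T_u$ and the inversions of $u$, for $u\in U$. Put $K=R\cap\IAut A_\Gamma$.

\begin{proposition}\label{pr:kernel}
The group $K$ is generated by the $K_u$ with $u\in U$. In particular, it is finitely generated.
\end{proposition}
\begin{proof}
Let $K'$ be the group that the $K_u$ generate. We first show that it is normal in $R$. The group $R$ is generated by inversions, which normalize $K'$, and by the elements $\tau=t_b(1,a)$ with $b\in U$ and $a\in D_b$. Such a $\tau$ normalizes $K_u$ for all $u\neq a$, so we may assume $a\in U$. The inversion of $a$ conjugates $\tau$ to $\tau^{-1}$. It is therefore enough to show that $\tau\kappa\tau^{-1}\in K'$ for each generator $\kappa$ of $K_a$ in~\eqref{eq:Kgens}.
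\begin{enumerate}
\item If $\kappa$ does not involve $b$, it normalizes $T_b$. So its commutator with any element of $T_b$ lies in $K_b$.
\item If $\kappa=t_a(b,b)$, then $\tau\kappa\tau^{-1}$ is inner on $\gen{a,b}$ and fixes the other vertices. So it lies in $\gen{t_a(b,b),t_b(a,a)}$.
\item Otherwise $a\sim b$ and $\kappa=\theta\,t_a(y,y)\,\theta^{-1}$, where $\theta=t_a(1,b^{-1})$ and $y\neq b$. The automorphism $\tau\theta$ sends $(a,b)$ to $(b^{-1},ba)$. So $\tau\theta=\theta'\pi$, where $\pi$ sends $(a,b)$ to $(b^{-1},a)$ and $\theta'\in T_a$ sends $a$ to $ba$. Hence $\tau\kappa\tau^{-1}=\theta'\,t_b(y,y)\,\theta'^{-1}$. This lies in $K'$ by the first case, with $a$ and $b$ interchanged.
\end{enumerate}

We now prove $K=K'$ by induction on $|U|$. Let $C$ be a minimal equivalence class of the preorder restricted to $U$. By~\eqref{eq:normalize}, $R(U-C)$ normalizes $R(C)$. So an element of $K$ is a product $\rho\rho'$ with $\rho\in R(C)$ and $\rho'\in R(U-C)$. Since $\rho'$ fixes $C$ and $\rho$ fixes $X-C$, both act trivially on $H$. By induction $\rho'\in K'$.

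Let $P$ be generated by the inversions of vertices of $C$ and the $t_b(1,a)$ with $a,b\in C$. Modulo $K'$, the group $R(C)$ is generated by $P$ and the elements $e_{u,y}=t_u(1,y)$ with $u\in C$ and $y\in D_u-C$. Modulo $K'$ the $e_{u,y}$ commute, and $P$ normalizes the group they generate. Indeed, the inversion of $u$ inverts $e_{u,y}$, we have
\[t_b(1,a)^{-1}\,e_{a,y}\,t_b(1,a)=e_{b,y}\,e_{a,y},\]
and in all other cases a generator of $P$ commutes with $e_{u,y}$. Hence $\rho\equiv\lambda\prod e_{u,y}^{n(u,y)}$ with $\lambda\in P$. As $\rho$ acts trivially on $H$, every $n(u,y)$ is zero and $\lambda$ acts trivially on $H_C$. If $\gen{C}$ is abelian then $\lambda=1$. Otherwise $\gen C$ is free, and $\lambda\in K'$ by Magnus's theorem.
\end{proof}

\section{Symplectic structures}
Let $W=\{a_1,b_1,\dots,a_k,b_k\}$, $U=X-W$ and $R=R(U)$. Write $x^*$ for the vertex paired with $x$.

\subsection{Triangular symplectic matrices}\label{ss:matrices}
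\begin{proposition}\label{pr:RQ}
The stabilizer $R_Q$ of $Q$ in $R$ is finitely generated.
\end{proposition}
\begin{proof}
The group $R_Q$ fixes $H_W$ pointwise. It preserves $H_U$, which is the set of contractions of $Q$ with linear functionals. By row reduction, every triangular element of $\GL(H_U)$ is induced by an element of $R$. So $R_Q/K$ is the group $\Lambda$ of triangular elements of $\GL(H_U)$ that fix $Q$. By Proposition~\ref{pr:kernel}, we need only show that $\Lambda$ is finitely generated.

Let $J$ be the matrix of $Q$, a signed permutation matrix interchanging $x$ and $x^*$. A matrix $S$ fixes $Q$ exactly when $S^{-1}=JS^\top J^{-1}$. If $S\in\Lambda$ and $S_{yx}\neq0$, then also $(S^{-1})_{x^*y^*}\neq0$, so $y\geq x$ and $x^*\geq y^*$. Write $y\succeq x$ for this pair of conditions. Then $\succeq$ is a preorder on $U$, the involution $*$ permutes its classes, and $\Lambda$ is block triangular with respect to these classes.

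Passing to the block diagonal part is a homomorphism that commutes with $S\mapsto JS^\top J^{-1}$. It therefore retracts $\Lambda$ onto the group of block diagonal matrices fixing $Q$. This group is a product of one $\Sp(|E|,\Z)$ for each class $E=E^*$ and one $\GL(|E|,\Z)$ for each pair of classes $E\neq E^*$. The kernel of the retraction is a subgroup of an integral unitriangular group. That group is finitely generated and nilpotent, so the kernel is finitely generated as well.
\end{proof}

\subsection{The orbit of a surface relator}
From here through Proposition~\ref{pr:product}, we use neither $Q$ nor the pairing on $U$.

\begin{lemma}\label{le:heis}
Let $\beta$ be a triangular automorphism and put $v=\beta[w]$.
\begin{enumerate}
\item For each $\sim$-class $E$ we have $\beta_E(H_{E\cap W})\subset H_{E\cap\supp v}$. In particular, $|\supp v|\geq|W|$.
\item If $E=C_a$ has more than one vertex and $f\in\Omega_a$ fixes $v$, then $f_E$ fixes $\beta_E(H_{E\cap W})$ pointwise.
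\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in E\cap W$ and $y\in E$. Define $\eta\colon A_\Gamma\to\Z$ by letting $\eta(h)$ be the exponent sum of $x^*$ in $\beta^{-1}(h)$. We claim that $\eta$ vanishes on $\lk(y)$. If not, then $x^*\geq z$ for some $z\in\lk(y)\subset\st(x)$. If $z\neq x$, then $x\in\lk(z)\subset\st(x^*)$. If $z=x$, then $y\in\lk(x)\subset\st(x^*)$, so $x^*\in\st(y)\subset\st(x)$. Both conclusions contradict $[x,x^*]\neq1$.

Let $\mathbf p,\mathbf q$ be the standard generators of the integral Heisenberg group. By the claim, there is a homomorphism $\phi$ from $A_\Gamma$ to this group with $\phi(y)=\mathbf p\mathbf q^{\eta(y)}$ and $\phi(z)=\mathbf q^{\eta(z)}$ for all other vertices $z$. Commutators in the Heisenberg group are central and bilinear, and $\eta\beta$ vanishes on every vertex except $x^*$. So only the commutator of $x$ and $x^*$ contributes to $\phi(\beta w)$, and
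\[\phi(\beta w)=[\mathbf p,\mathbf q]^{\pm m},\]
where $m$ is the coefficient of $y$ in $\beta_E(x)$ and the sign depends only on $x$.

If $y\notin\supp v$, this central element is conjugate into $\gen{\mathbf q}$, so $m=0$. This proves~(1).

In the situation of (2), each vertex of $E$ is adjacent to another, so $\eta$ vanishes on $E$. Hence $\eta f^{-1}=\eta$, and $\beta$ and $f\beta$ give the same $\phi$. Since $f\beta w$ is conjugate to $\beta w$, they also give the same $m$. This holds for all $y\in E$, so $f_E\beta_E(x)=\beta_E(x)$.
\end{proof}

Let $\V$ be the set of classes $\beta[w]$, with $\beta$ triangular, that have support $W$ and length $2|W|$. It is finite and contains $[w]$, and $R$ fixes each of its elements. If $\beta[w]\in\V$, then $\beta_E$ maps the direct summand $H_{E\cap W}$ into itself, and hence onto itself. Applying this to $\beta$ and $f\beta$, we find that
\begin{equation}\label{eq:preserve}
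f_E(H_{E\cap W})=H_{E\cap W}\quad\text{for each move $f$ between elements of $\V$.}
\end{equation}

\begin{lemma}\label{le:inV}
If $\alpha$ fixes $[w]$, then $\alpha=\pi f_r\cdots f_1$, where $\pi\in\Pi$ and the $f_i$ are moves with $f_i\cdots f_1[w]\in\V$ for all $i$.
\end{lemma}
\begin{proof}
Start with the factorization of Proposition~\ref{pr:peak}, and put $v_i=f_i\cdots f_1[w]$. Each $v_i$ is null-homologous, so every vertex of its support occurs at least twice. By Lemma~\ref{le:heis}, $|\supp v_i|=|W|$ and $|v_i|=2|W|$.

Suppose inductively that $v_{i-1}\in\V$, and let $f_i$ be a move at $a$. By Lemma~\ref{le:length}, $\supp v_i$ agrees with $W$ outside $C_a$. So some permutation $\sigma$ of $C_a$ takes $v_i$ into $\V$. Replace $f_i$ by the move $\sigma f_i$, each later $f_j$ by $\sigma f_j\sigma^{-1}$, and $\pi$ by $\pi\sigma^{-1}$.
\end{proof}

\subsection{Generating $\Mod(\Gamma,w,Q)$}
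Call an automorphism \emph{neutral} if it fixes $H_U$ pointwise. Form a graph with vertex set $\V$ by drawing an arrow $v\to v'$ for each neutral move that takes $v$ to $v'$, and a loop at every vertex for each element of $K$. Let $M(v,v')$ be the set of automorphisms obtained by composing along paths from $v$ to $v'$. Each $M(v,v)$ is a group of neutral automorphisms containing $\Inn$. Put $M=M([w],[w])$.

\begin{lemma}\label{le:Mfg}
The group $M$ is finitely generated.
\end{lemma}
\begin{proof}
The group $K$ is finitely generated, and there are finitely many Whitehead moves. Let $a$ be twisting. The neutral moves at $a$ from $v$ to $v'$, if any exist, form a coset of the group of neutral moves at $a$ that fix $v$. If $|C_a|>1$, this group fixes $C_a\cap U$ by neutrality and $C_a\cap W$ by Lemma~\ref{le:heis}(2). If $|C_a|=1$, a subgroup of index at most two fixes $C_a$. The elements of $\Omega_a$ that fix $C_a$ pointwise form a finitely generated abelian group, so our group is finitely generated.

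Thus finitely many arrows and their inverses yield all the others by composition. So $M$ is a quotient of the fundamental group of a finite graph.
\end{proof}

\begin{lemma}\label{le:factor}
Every move $f$ from $v\in\V$ to $v'\in\V$ is a product $\rho m$, where $\rho\in R$ and $m$ is a neutral move from $v$ to $v'$.
\end{lemma}
\begin{proof}
Let $f$ be a move at $a$. Let $\rho$ agree with $f$ on $\{x\in U:a\geq x\}$ and fix all other vertices. By~\eqref{eq:preserve}, $f$ maps $\gen{C_a\cap W}$ onto itself. So the restriction of $\rho$ to $\gen{C_a}$ is invertible, and by row reduction it is a product of inversions and transvections moving vertices of $C_a\cap U$. Hence $\rho\in R\cap\Omega_a$.

The automorphism $m=\rho^{-1}f$ takes $v$ to $v'$. It fixes the vertices of $U$ that $a$ dominates and conjugates the other vertices of $U$, so it is neutral. If $f$ is a Whitehead move, so is $m$, since we have only made some labels trivial.
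\end{proof}

\begin{lemma}\label{le:across}
We have $R\,M(v,v')\subset M(v,v')\,R$ for all $v,v'\in\V$.
\end{lemma}
\begin{proof}
The group $K$ is normal in $R$, and the inversion of a vertex of $U$ conjugates each arrow to an arrow with the same endpoints. So it suffices to show that $T_u\,m\subset M(v,v')\,T_u$ for each $u\in U$ and each neutral move $m$ from $v$ to $v'$. For then $T_u$ can be moved across a whole path. Let $m$ be a move at $a$. Say that $m$ \emph{avoids $u$} if it maps $\gen{X-u}$ onto itself, as it always does when $u\notin C_a$.

\medskip\noindent\textbf{Step 1: $m$ avoids $u$.}
We show that~\eqref{eq:normalize} applies to $m$ after composition with an inner automorphism. Suppose $a\geq u$. By neutrality we can arrange that $m$ fixes $u$, by conjugating by an element of $\gen{C_a}$ if $u\notin\st(a)$. Then $m$ preserves $\gen{X-u}$ and $\gen{D_u\cup\{u\}}$, and hence their intersection $\gen{D_u}$.

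Suppose $a\not\geq u$. Choose a neighbor $z$ of $u$ outside $\st(a)$, and conjugate to make $m_z=1$. Every vertex $y\geq u$ lies in $\st(z)$ and is not dominated by $a$. So $m$ fixes $y$, by Lemma~\ref{le:labels}.

\medskip\noindent\textbf{Step 2: $m$ fixes $v$ and $u$, and $m(x)=u^{i(x)}xu^{j(x)}$ for all $x\neq u$.}
Here $m$ is a move at $u$. It fixes the homology class of each $y\in D_u$: by neutrality if $y\in U$, and by triangularity and~\eqref{eq:preserve} if $y\in W$.

Let $\Sigma$ be the set of neutral moves that fix $v$, avoid $u$, and fix $H_{D_u}$ pointwise. Let $G\le M(v,v)$ be generated by $m$, $\Sigma$, $K_u$ and $\Inn$. It suffices to show that $T_u$ normalizes $G$. It normalizes $K_u$ and $\Inn$. By Step~1 and~\eqref{eq:normalize}, its commutators with elements of $\Sigma$ lie in $K_u\Inn$. So we need only check that $\tau m\tau^{-1}\in G$ when $\tau\in T_u$ sends $u$ to $uy$ or $yu$, with $y\in D_u^\pm$.

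After composing $m$ with conjugation by a power of $u$, we may assume that it is a move fixing $y$. Then $\tau m\tau^{-1}$ fixes $u$ and $y$. It sends each other vertex $x$ to $\tau(u)^ix\,\tau(u)^j$, where $i=i(x)$ and $j=j(x)$. By~\eqref{eq:twist}, either $y$ commutes with $u$, or $m$ is a Whitehead move $(A,u^\epsilon)$ and $-i,j\in\{0,\epsilon\}$. In both cases the image of $x$ is $y^iu^ixu^jy^j$ for all $x$, or else $u^iy^ixy^ju^j$ for all $x$. Thus
\[\tau m\tau^{-1}=mm'\quad\text{or}\quad\tau m\tau^{-1}=m'm,\]
where the automorphism $m'$ fixes $u$ and $y$ and sends $x\mapsto y^ixy^j$.

Now $m'$ is neutral, avoids $u$, fixes $H_{D_u}$ and lies in $\Omega_y$. It fixes $v$ because $m$ and $\tau$ do. It is also a move: if $y$ is not twisting, then $y$ is not adjacent to $u$, so the labels of $m'$ lie in $\{1,y^\epsilon\}$. Hence $m'\in\Sigma$.

\medskip\noindent\textbf{Step 3: the general case.}
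We may assume $u\in C_a$. By neutrality and~\eqref{eq:preserve}, $m$ fixes $u$ and preserves $\gen{C_a-u}$. For $x\notin C_a$ write $m(x)=u^ip\,x\,qu^j$ with $p,q\in\gen{C_a-u}$. Let $m_1$ fix $C_a$ and send each such $x$ to $u^ixu^j$. By Lemma~\ref{le:labels}, $m_1$ is a product of transvections and partial conjugations. Then $m=m_1m_2$, where both factors are neutral moves and $m_2$ avoids $u$.

The retraction $r\colon A_\Gamma\to\gen{X-u}$ that kills $u$ satisfies $rm_1=r$. Hence $v'=r(m_1m_2v)=m_2v$, and $m_1$ fixes $v'$. So Step~1 applies to $m_2$ and Step~2 applies to $m_1$.
\end{proof}

\begin{proposition}\label{pr:product}
The set $MR$ is a subgroup of finite index in the stabilizer of $[w]$ in $\AAG$.
\end{proposition}
\begin{proof}
It is a subgroup by Lemma~\ref{le:across}. By Lemmas~\ref{le:inV}, \ref{le:factor} and~\ref{le:across}, every element of the stabilizer lies in $\pi\,M([w],\pi^{-1}[w])\,R$ for some $\pi\in\Pi$. Each of these finitely many sets is empty or a single coset of $MR$.
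\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:fg}]
Let $G$ be the group of automorphisms that fix $[w]$ and $Q$. Since $M$ fixes $Q$, we have $G\cap MR=MR_Q$. This group is finitely generated by Lemma~\ref{le:Mfg} and Proposition~\ref{pr:RQ}, and it has finite index in $G$ by Proposition~\ref{pr:product}. So $G$ is finitely generated.

Every element of $G$ fixes $w$ after composition with an inner automorphism, so $\Mod(\Gamma,w,Q)$ maps onto $G/\Inn$. The kernel is a quotient of the centralizer of $w$, which is finitely generated by Servatius's theorem. Hence $\Mod(\Gamma,w,Q)$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:ia}]
Apply Lemma~\ref{le:Mfg} and Proposition~\ref{pr:product} with $w=1$ and $U=X$; they require no pairing on $U$. Then $MR\cap\IAut A_\Gamma=MK=M$ is finitely generated and has finite index in $\IAut A_\Gamma$.
\end{proof}

\section{Closing Remarks}
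Magnus's theorem entered only at the end of Proposition~\ref{pr:kernel}, where we needed only that his elements generate the kernel as a normal subgroup. At the corresponding point, \cite{symp} quotes a presentation of a group of integer matrices.

Kernels of this kind do occur among the groups of Theorem~\ref{mt:fg}. Let $\Gamma$ be the join of an edgeless graph on $x_1,x_2,x_3$ with a pentagon $\Delta$ whose vertices are $y_1,\dots,y_5$ in cyclic order. Take $w=1$ and
\[Q=x_1\wedge y_1+x_2\wedge y_2+x_3\wedge y_3+y_4\wedge y_5.\]
The subgroup $\Aut F_3\times\Inn A_\Delta$ is normalized by $\Pi$ and contains every transvection and partial conjugation, so it has finite index in $\AAG$. One of its elements fixes $Q$ exactly when it fixes the homology class of each $x_i$. So $\IAut F_3\times\Inn A_\Delta$ has finite index in $\Mod(\Gamma,1,Q)$. Krsti\'c and McCool~\cite{km} proved that $\IAut F_3$ is not finitely presented. Hence neither is $\Mod(\Gamma,1,Q)$, and Theorem~\ref{mt:fg} cannot be strengthened to the finite presentability conjectured in Section~5 of~\cite{symp}.

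\end{document}
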